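\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[textwidth=14cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\tw}{tw}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Comparing Fukaya categories of orbifold surfaces]{A short proof of the comparison theorem for partially wrapped Fukaya categories of orbifold surfaces}
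\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmeier, Schroll and Wang proved that the partially wrapped Fukaya category of a graded orbifold surface can be defined by a cosheaf on a core, by an explicit A$_\infty$ category of arcs, or as the orbit category of a double cover. We give a short proof of their theorem. All three models are compared with one semi-free DG category, presented by a Maurer--Cartan equation for each polygon of a dissection. Removing an arc amounts to writing out a block matrix, and passing to the double cover amounts to the isomorphism $\Bbbk[\Z_2]\cong\Bbbk\times\Bbbk$. The orbifold products of the explicit model are half of a Hochschild coboundary on a smooth surface, which reduces their A$_\infty$ relations to the smooth ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the main theorem of Barmeier, Schroll and Wang \cite{BSW}. The theorem concerns a surface $\bS$ with boundary, stops, a line field and orbifold points of order $2$. It says that three constructions lead to the same triangulated category, the partially wrapped Fukaya category of $\bS$:
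\begin{align*}
\mathcal W(\bS)&\simeq \mathrm H^0(\mathbf\Gamma(\mathcal T_{\mathrm G}))&&\text{for a ribbon graph $\mathrm G$,}\\
&\simeq \mathrm H^0(\tw(\A_\Delta)^\natural)&&\text{for an admissible dissection $\Delta$,}\\
&\simeq(\mathcal W(\widetilde{\bS})/\Z_2)^\natural&&\text{for a double cover $\widetilde{\bS}$.}
\end{align*}
Here $\mathbf\Gamma$ stands for the global sections of a cosheaf, $\tw$ for twisted complexes and $^\natural$ for idempotent completion.

The description by a cosheaf was proposed by Kontsevich \cite{Kon}. It was developed for smooth surfaces in \cite{DK,HKK}, among other works, and established in all dimensions in \cite{GPS}. The explicit A$_\infty$ categories of smooth surfaces are due to Haiden, Katzarkov and Kontsevich \cite{HKK}. For orbifold surfaces, Cho and Kim \cite{CK} constructed a category of tagged arcs and compared it with the double cover, and Amiot and Plamondon \cite{AP} studied the orbit category. Barmeier and Wang \cite{BW} have since described the orbifold disk by a cyclic quiver with a nontrivial A$_\infty$ structure.

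The proof in \cite{BSW} checks the A$_\infty$ relations on six configurations of disks and brings admissible dissections into a normal form. It reaches the double cover through a formality theorem and the theory of skew-gentle algebras. We replace the six configurations by one identity, and we need neither the normal form, nor formality, nor skew-gentle algebras. We use the definitions of \cite{BSW} and none of its results. Apart from basic homotopy theory of DG categories, the only theorem we quote is that the operations of \cite{HKK} on a smooth surface satisfy the A$_\infty$ relations.

Several of the tools are borrowed. Resolutions of monomial algebras \cite{Bar} are used to compute homotopy colimits in both \cite{HKK} and \cite{BSW}, and semi-free gluing is developed systematically in \cite{KL}. Writing out a block matrix is the convolution of twisted complexes \cite{BK}; compare the treatments of edge contraction in \cite{DK,HKS}. The surgery in Lemma~\ref{lem:surgery} is Hatcher's \cite{Hat}, and the flips in Lemma~\ref{lem:push} are of the kind used in \cite[\S7]{BSW}. That the orbifold products define Hochschild cocycles is observed in \cite{BSW}; see \cite{BSW2} for the deformation theory. What we add to this observation is an explicit primitive after removing the orbifold stops.

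\section{Main results}

\subsection{The comparison theorem}

The following statement combines \cite[Theorems 1.2--1.4]{BSW} with the independence of the dissection on which they rest.

\begin{theorem}\label{thm:main}
Let $\bS$ be a graded orbifold surface with stops.
\begin{enumerate}
\item \textup{(Theorem \ref{thm:invariance})} Up to Morita equivalence, the global sections $\mathbf\Gamma(\cE_\Delta)$ of the cosheaf on the ribbon complex of a dissection $\Delta$ do not depend on $\Delta$. We put $\mathbf W(\bS)=\tw(\mathbf\Gamma(\cE_\Delta))^\natural$ and $\mathcal W(\bS)=\mathrm H^0(\mathbf W(\bS))$.
\item \textup{(Theorem \ref{thm:graph})} Every ribbon graph $\mathrm G$ of $\bS$ carries a cosheaf $\mathcal T_{\mathrm G}$ of pretriangulated categories with $\mathbf\Gamma(\mathcal T_{\mathrm G})\simeq\mathbf W(\bS)$.
\item \textup{(Proposition \ref{prop:relations} and Theorem \ref{thm:explicit})} For every admissible dissection $\Delta$, concatenation and the products of smooth and orbifold disks define an A$_\infty$ category $\A_\Delta$, and $\tw(\A_\Delta)^\natural\simeq\mathbf W(\bS)$.
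\item \textup{(Theorem \ref{thm:cover})} Every double cover $\widetilde{\bS}$ has an invariant dissection $\widetilde\Delta$ with
\[
\mathbf W(\bS)\simeq\tw(\A_{\widetilde\Delta}/\Z_2)^\natural\simeq(\tw(\A_{\widetilde\Delta})/\Z_2)^\natural .
\]
Hence $\mathcal W(\bS)\simeq(\mathcal W(\widetilde{\bS})/\Z_2)^\natural$.
\end{enumerate}
\end{theorem}

Part (i) covers every dissection for which the diagram defining $\cE_\Delta$ consists of functors. We call these dissections \emph{regular}; see Remark~\ref{rem:regular}. Part (iii) covers all admissible dissections, regular or not.

\subsection{Structure of the paper}

Section~\ref{sec:algebra} contains three lemmas on semi-free categories, and Section~\ref{sec:surfaces} the topology. In Section~\ref{sec:cosheaves} we introduce the semi-free model $\Omega_\Delta$ and prove (i) and (ii). Sections~\ref{sec:explicit} and~\ref{sec:cover} prove (iii) and (iv).

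\begin{notation}
The ground field $\Bbbk$ has characteristic different from $2$. Homotopy colimits are taken in DG categories up to Morita equivalence \cite{Tab}, or equivalently in A$_\infty$ categories \cite{Pas}.
\end{notation}

\section{Semi-free categories and twisted complexes}\label{sec:algebra}

\subsection{Conventions}

We use the signs of \cite{BSW} and omit the suspensions. The A$_\infty$ relations read $\mu\bullet\mu=0$, where
\[
(\phi\bullet\psi)(a_n,\dots,a_1)=\sum_{i,j}(-1)^{|a_1|+\dots+|a_i|-i}\,\phi(a_n,\dots,\psi(a_{i+j},\dots,a_{i+1}),a_i,\dots,a_1).
\]
A DG category has $\mu_1(a)=(-1)^{|a|}da$ and $\mu_2(a_2,a_1)=(-1)^{|a_1|}a_2a_1$. Morphisms $X[s]\to Y[t]$ between shifted objects have the differential $(-1)^td$ and compose without signs. A twisted complex is a finite sum of shifted objects with a strictly triangular matrix $\delta$ of degree $1$ such that $d\delta+\delta^2=0$. Shifting it by $s$ multiplies $\delta$ by $(-1)^s$. A functor is a Morita equivalence if it induces quasi-isomorphisms on morphisms and its image split-generates.

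All filtrations are increasing, exhaustive and indexed by $\mathbb N$. Thus a filtered map is a quasi-isomorphism if its associated graded map is one.

\subsection{Adjoining arrows}

Let $\cC\langle f\rangle$ be obtained from a DG category $\cC$ by freely adjoining an arrow $f\colon X\to Y$ whose differential is a given closed morphism of $\cC$. Its morphisms from $A$ to $B$ are
\begin{equation}\label{eq:words}
\cC(A,B)\oplus\bigoplus_{n\ge0}\cC(Y,B)\otimes f\otimes\bigl(\cC(Y,X)\otimes f\bigr)^{\otimes n}\otimes\cC(A,X).
\end{equation}
A DG category is \emph{semi-free} if it is built from a set of objects by a sequence of such steps.

\begin{lemma}\label{lem:adjoin}
\begin{enumerate}
\item A Morita equivalence $\cC\to\cC'$ remains one after adjoining corresponding arrows to both sides.
\item Let $\cB\subset\cB^+\subset\tw\cB$ be full subcategories. Adjoining arrows to $\cB^+$ is Morita equivalent to adjoining their matrix entries to $\cB$.
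\end{enumerate}
\end{lemma}

\begin{proof}
For (i), filter \eqref{eq:words} by the number of letters $f$ and apply the K\"unneth formula. For (ii), decompose $X$ and $Y$ in \eqref{eq:words} into their summands. This identifies $\cB^+\langle f\rangle$ with a full subcategory of $\tw(\cB\langle f_{ji}\rangle)$ containing $\cB\langle f_{ji}\rangle$. Both arguments can be iterated and pass to unions.
\end{proof}

Consider a diagram of semi-free categories whose functors take generators to generators. Objects or generators which are identified in the colimit form a \emph{class}, and we call them its \emph{copies}. The copies in one class form a category, with morphisms given by the diagram.

\begin{lemma}\label{lem:glue}
Suppose that the classes can be well ordered, objects first, so that the differential of each generator involves only earlier classes. If the category of copies of each class has contractible nerve, then the colimit is the homotopy colimit.
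\end{lemma}

\begin{proof}
Adjoining an object or an arrow is a homotopy pushout along a cofibration $\partial C\to C$. Build the diagram one class at a time. Each step is a pushout along $\coprod_K\partial C\to\coprod_KC$, where $K$ is the diagram of sets of copies. The homotopy colimit of $K$ is the nerve in the statement. So on homotopy colimits, as on colimits, this step attaches one copy of $C$ along $\partial C$.
\end{proof}

\subsection{Quadratic monomial relations}

Let $Q$ be a graded quiver in which some composable pairs of arrows are declared \emph{consecutive}. A \emph{run} is a nonempty sequence $I=(p_1,\dots,p_m)$ of arrows in which every adjacent pair is consecutive. Let $\Omega^0$ be the semi-free category with one generator $b_I$ for each run, parallel to $p_m\cdots p_1$, and with
\begin{equation}\label{eq:cobar}
|b_I|=1+\sum_i(|p_i|-1),\qquad d_0b_I=\sum_{I=(I',I'')}(-1)^{|b_{I''}|}\,b_{I''}b_{I'}.
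\end{equation}
We identify $b_{(p)}$ with $p$. The following lemma is classical.

\begin{lemma}\label{lem:koszul}
Sending the runs of length at least $2$ to zero defines a quasi-isomorphism from $\Omega^0$ to $\Bbbk Q/(\text{consecutive pairs})$.
\end{lemma}

\begin{proof}
The differential preserves the sequence of arrows underlying a word. If this sequence has no consecutive pair, there is exactly one word. Otherwise fix a consecutive pair in it. The words which are broken at this pair span a subcomplex, and $d_0$ induces an isomorphism from the quotient onto this subcomplex. So the summand is acyclic.
\end{proof}

\section{Orbifold surfaces, dissections and paths}\label{sec:surfaces}

\subsection{Dissections}

A \emph{graded orbifold surface with stops} $\bS=(S,\Sigma,\eta)$ is a compact connected oriented surface $S$ with finitely many interior orbifold points of order $2$, a line field $\eta$ and a subset $\Sigma\subset\partial S$. This subset consists of finitely many intervals (\emph{boundary stops}), of which there is at least one, and of some boundary circles (\emph{full boundary stops}). We leave out the smooth disk with one stop, for which all our categories vanish.

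Remove a small disk around each orbifold point $x$, and place one \emph{orbifold stop} on the new boundary circle $C_x$. Call the resulting surface $\widehat S$. We refer to $\partial S\subset\partial\widehat S$ as the \emph{outer} boundary.

\begin{definition}
A \emph{dissection} $\Delta$ is a finite set of disjoint graded arcs in $\widehat S$, possibly isotopic, which end on the boundary away from the stops and cut $\widehat S$ into \emph{polygons} of the following types:
\begin{itemize}
\item[$\circ$] a disk with no stop and at least two sides;
\item[$\times$] a disk whose only stop is an orbifold stop, with at least two sides;
\item[$\bullet$] a disk whose only stop is a boundary stop;
\item[$\odot$] an annulus whose only stop is a full boundary stop.
\end{itemize}
\end{definition}

These are the weakly admissible dissections of \cite{BSW}, where the choice of an orbifold stop is absorbed by an isotopy near $C_x$. We write $P_x$ for the polygon containing the orbifold stop of $x$. The \emph{ribbon complex} is the dual graph of $\Delta$ with a $2$-cell attached around each orbifold point.

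The \emph{sides} of a polygon are the arcs bounding it, counted with multiplicity. Its \emph{corners} are the segments of $\partial\widehat S$ between adjacent sides. A corner is \emph{free} if it contains no stop. The free corners, oriented along the boundary, are the arrows of a quiver with vertex set $\Delta$. Two of them are \emph{consecutive} if they follow each other around a polygon.

Two composable corners which are not consecutive continue each other along $\partial\widehat S$. Hence the quotient in Lemma~\ref{lem:koszul} has a basis consisting of the identities and the \emph{paths}, meaning paths between arcs along $\partial\widehat S$ which avoid the stops. The maximal path on $C_x$ is denoted by
\[
r_x=q_k\cdots q_1 ,
\]
where the $q_i$ are corners. It leads from the first side of $P_x$ to the last, and it is an identity if $k=0$.

The line field gives each boundary segment between graded arcs a degree, additive under concatenation. We need two properties. The corners of an $n$-gon of type $\circ$ or $\times$ have total degree $n-2$, and a full turn around $C_x$ has degree $1$.

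\subsection{Contractions and expansions}

Suppose that an arc $\gamma$ separates a polygon of type $\circ$ from a different polygon. Then $\Delta\smallsetminus\{\gamma\}$ is a dissection, called a \emph{contraction} of $\Delta$. The inverse operation is an \emph{expansion}. Adding an arc inside a polygon is an expansion unless it creates a monogon of type $\circ$ or $\times$.

A dissection is \emph{regular} if the free corner of every bigon of type $\times$ is outer. Contractions preserve regularity. An arc is \emph{inner} if neither of its ends is outer, so a dissection without inner arcs is regular.

A \emph{slit} at $x$ is a pair of parallel arcs from the outer boundary to $C_x$ which bound a bigon of type $\times$. Dissections without inner arcs exist: choose disjoint slits at all orbifold points and cut up the remaining surface by arcs with outer ends.

\begin{lemma}\label{lem:surgery}
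Let $\Delta$ be regular and let $\Delta_0$ have no inner arcs. Then $\Delta$ and $\Delta_0$ are joined by contractions and expansions of regular dissections.
\end{lemma}

\begin{proof}
Put the two systems in general position. If an arc of $\Delta_0$ crosses $\Delta$, let $\kappa$ be its segment from an outer end to the first crossing, with $\beta\in\Delta$ say. Let $\beta_1,\beta_2$ be the arcs which run along the two sides of $\kappa$ and then along the two halves of $\beta$. Together with $\beta$ they bound a thin triangle without stops.

Add $\beta_1$ and $\beta_2$ to $\Delta$, omitting one of them if it cuts off a monogon of type $\circ$. (They cannot both do so, since $\beta$ does not.) Now $\beta$ is a side of a triangle or bigon of type $\circ$, and we delete it. Each polygon created has an outer corner, so regularity is preserved and no monogon of type $\times$ appears. The number of crossings has dropped.

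Once there are no crossings, add the arcs of $\Delta_0$ one at a time. This preserves regularity for the same reason. Then delete the other arcs one at a time. These deletions are contractions, because they merge pieces of a polygon of $\Delta_0$.
\end{proof}

\section{Partially wrapped Fukaya categories via cosheaves}\label{sec:cosheaves}

\subsection{A semi-free model}

Let $\Delta$ be regular. Choose a constant $\lambda_P\in\Bbbk^\times$ for each polygon $P$ of type $\circ$ or $\times$. In \cite{BSW} all constants are $1$; allowing others saves us from following signs. For a run $I$ in a polygon $P$ put
\[
w_I=\begin{cases}
\lambda_P\,\id&\text{if $P$ has type $\circ$ and $I$ goes around $P$ exactly once,}\\
\lambda_P\,r_x&\text{if $P=P_x$ and $I$ consists of all free corners of $P$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}
The DG category $\Omega_\Delta$ has the arcs as objects and is freely generated by the $b_I$ of \eqref{eq:cobar}, with
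\begin{equation}\label{eq:omega}
db_I=d_0b_I+(-1)^{|b_I|}w_I .
\end{equation}
\end{definition}

By regularity the corners $q_i$ are closed, and hence so is $r_x$. In $d^2b_I$, the two terms which come from a full turn at the beginning and at the end of $I$ cancel. Thus $d^2=0$. Listing the $q_i$ first and the other runs by length shows that $\Omega_\Delta$ is semi-free.

It is useful to write \eqref{eq:omega} as one matrix equation for each polygon. Let $p_i\colon\gamma_{i-1}\to\gamma_i$ be the free corners of an $n$-gon. The sides $\gamma_i$ are indexed by $0\le i<n$ for the types $\bullet,\times$, and periodically by $i\in\Z$ for the types $\circ,\odot$. Put
\[
s_0=0,\quad s_i-s_{i-1}=|p_i|-1,\quad X_i=\gamma_i[s_i],\quad \delta_{ji}=(-1)^{s_i}b_{(p_{i+1},\dots,p_j)}\quad(i<j).
\]
Then $\delta$ is a strictly triangular matrix of degree $1$, and \eqref{eq:omega} becomes
\begin{equation}\label{eq:MC}
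d\delta+\delta^2+w=0,
\end{equation}
where $w$ has the entries $w_I$. In the periodic case, translating the indices by $n$ has the same effect on $(X,\delta)$ as the shift by $s_n$. For type $\circ$ we have $s_n=-2$.

\subsection{Global sections}

We recall the cosheaf $\cE_\Delta$ of \cite[\S6]{BSW}. Arcs are first doubled if necessary, so that the dual graph has no loops. The ribbon complex is covered by one open set for each polygon $P$, where the set for $P_x$ contains the open $2$-cell at $x$.

The open set of $P$ is assigned an A$_\infty$ category $\cE_P$. Its objects are the sides of $P$, and its morphisms are spanned by the identities and the free corners. Apart from the unit laws, the products are $\mu(p_m,\dots,p_1)=w_I$ for the runs $I=(p_1,\dots,p_m)$. For $P=P_x$ the category also contains a separate copy of the chain $q_1,\dots,q_k$ and of its composites, joining the first side to the last.

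An overlap of open sets is assigned the free category on the arcs and corners $q_i$ which they share there. We count overlaps by components and with multiplicity. The category $\mathbf\Gamma(\cE_\Delta)$ is the homotopy colimit of the resulting \v Cech diagram.

\begin{remark}\label{rem:regular}
The arrows $q_i$ are closed in the categories of the overlaps, whereas the free corner of a bigon $P_x$ is not closed in $\cE_{P_x}$. So the maps in this diagram are functors precisely when $\Delta$ is regular.
\end{remark}

\begin{proposition}\label{prop:sections}
$\mathbf\Gamma(\cE_\Delta)\simeq\Omega_\Delta$.
\end{proposition}

\begin{proof}
Let $\Omega_P$ have the objects of $\cE_P$ and be generated by the runs of $P$, together with the separate chain if $P=P_x$. Equation \eqref{eq:omega} says exactly that $(p_m,\dots,p_1)\mapsto b_I$, with the identity on the chain, is a strictly unital A$_\infty$ functor $\cE_P\to\Omega_P$. Filtering by the number of corners of $P$ removes $w$, so this functor is a quasi-isomorphism by Lemma~\ref{lem:koszul}. It commutes with the maps from the overlaps. We may therefore replace each $\cE_P$ by $\Omega_P$, and the colimit is then $\Omega_\Delta$.

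We check the hypothesis of Lemma~\ref{lem:glue}. A corner $q_i$ occurs in its own polygon and in the chain, and these copies are joined by an edge of the nerve. Every other generator occurs once. An arc occurs as a side twice, and these copies are joined by an edge. Each end of the arc in the interior of a chain gives a further copy, which is the third vertex of a triangle on this edge. All these nerves are contractible.
\end{proof}

\subsection{Independence of the dissection}

\begin{lemma}\label{lem:contract}
Let $\Delta'=\Delta\smallsetminus\{\gamma\}$ be a contraction of a regular dissection. For any constants on one of $\Delta,\Delta'$ there are constants on the other such that $\Omega_\Delta$ and $\Omega_{\Delta'}$ are Morita equivalent.
\end{lemma}

\begin{proof}
Let $\gamma$ separate the $n$-gon $U$ of type $\circ$ from the polygon $V$. Number the sides of $U$ so that $X_0=\gamma$. Let $\cC\subset\Omega_\Delta$ be generated by all arcs and the runs of $U$. Let $\cB\subset\cC$ be generated by $\Delta'$ and those runs of $U$ which do not touch $\gamma$. Put
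\[
T=(X_1\oplus\dots\oplus X_{n-1},\delta)\in\tw\cB .
\]

The inclusion $\cB\subset\cC$ is a Morita equivalence. Indeed, filter by the number of corners and apply Lemma~\ref{lem:koszul}. A sequence of corners of $U$ without consecutive pairs cannot pass through $\gamma$, so the inclusion is a quasi-isomorphism on morphisms. By \eqref{eq:MC}, the block of $\delta$ from one period to the next is $-\lambda_U$ times a contracting homotopy of $(X_0\oplus\dots\oplus X_{n-1},\delta)$. Hence $\gamma\simeq T[1]$.

Let $\cB^+\subset\tw\cB$ be the full subcategory on $\cB$ and $T[1]$. Define $\rho\colon\cC\to\cB^+$ to be the identity on $\cB$ and to send $\gamma$ to $T[1]$. It sends the blocks of $\delta$ from $X_0$ to $T$ and from $T$ to $X_n$ to the closed morphisms
\[
T[1]\xrightarrow{\ \id\ }T\xrightarrow{\ -\lambda_U\id\ }T[-1],
\]
and all longer blocks to zero. This solves \eqref{eq:MC}, so $\rho$ is a DG functor. It is a Morita equivalence because $\cB\subset\cC$ and $\cB\subset\cB^+$ are.

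Now adjoin the remaining generators of $\Omega_\Delta$. By Lemma~\ref{lem:adjoin}, $\Omega_\Delta$ is Morita equivalent to the category obtained from $\cB$ by adjoining their entries. Among them, only generators of $V$ start or end at $\gamma$. In the matrix $\delta$ of $V$, replace each shifted copy of $\gamma$ by the summands of the corresponding shift of $T[1]$, and insert its twisted differential as a diagonal block. The result is a triangular matrix indexed by the sides of $U\cup V$, with one free generator for each run of $U\cup V$. Equation \eqref{eq:MC} for $V$, written out in entries, is an equation of the form \eqref{eq:MC} for this matrix.

It remains to identify the terms $w$. The entries of $\id_T$ are the identities of its summands. Up to nonzero scalars, $\rho$ sends the corner of $U$ leaving $\gamma$ to the projection onto the first summand, and the corner entering $\gamma$ to the inclusion of the last. So wherever $r_x$ crosses $\gamma$, the product of the two adjacent corners becomes the merged corner. If $r_x$ begins or ends at $\gamma$, then $V=P_x$. The projection or inclusion then places the maximal path of $\Delta'$ in the entry from the first to the last side of $U\cup V$, and zero in all other entries.

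We have thus obtained $\Omega_{\Delta'}$. Its constants are those of $\Delta$, multiplied by nonzero factors which depend only on $\lambda_U$ and the degrees.
\end{proof}

\begin{theorem}\label{thm:invariance}
The Morita equivalence class of $\Omega_\Delta\simeq\mathbf\Gamma(\cE_\Delta)$ depends neither on the regular dissection $\Delta$ nor on the constants.
\end{theorem}

\begin{proof}
Fix $\Delta_0$ without inner arcs. By Lemmas~\ref{lem:surgery} and~\ref{lem:contract}, $\Omega_\Delta$ is Morita equivalent to $\Omega_{\Delta_0}$ with some constants. Every polygon $P$ of $\Delta_0$ of type $\circ$ or $\times$ has a free outer corner $p$. Multiply each $b_I$ by $t^m$, where $m$ is the number of occurrences of $p$ in $I$. This rescales $\lambda_P$ by $t$ and affects no $r_x$. So all constants can be made equal to $1$.
\end{proof}

\subsection{Ribbon graphs}

A ribbon graph $\mathrm G$ of $\bS$ is dual to a system of arcs with outer ends, which cuts $S$ into regions each containing at most one stop or orbifold point. (A dangling tree of vertices with neither may be pruned and assigned the zero category.) Add a slit in each region containing an orbifold point, and call the resulting dissection $\Delta$.

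For a vertex $v$, let $\Omega_v$ be generated by the runs in the corresponding region, whose sides are taken as distinct objects. This is a DG category because $r_x$ lies in the region of $x$. Let $\mathcal T_{\mathrm G}$ assign $\tw(\Omega_v)^\natural$ to the star of $v$ and $\tw(\Bbbk)$ to each edge, with the functors given by the dual arcs.

\begin{theorem}\label{thm:graph}
$\mathbf\Gamma(\mathcal T_{\mathrm G})\simeq\mathbf W(\bS)$.
\end{theorem}

\begin{proof}
Gluing the $\Omega_v$ along the arcs dual to the edges gives $\Omega_\Delta$. This is a homotopy colimit by Lemma~\ref{lem:glue}.
\end{proof}

\section{Explicit A$_\infty$ categories from admissible dissections}\label{sec:explicit}

\subsection{Disks and higher products}

Give a free corner the \emph{weight} $0$ if its polygon has type $\circ$, weight $1$ for type $\times$, and weight $2$ for the types $\bullet$ and $\odot$. Weights are added along paths. We call $\Delta$ \emph{admissible} if every $r_x$ has weight at least $2$. This includes the admissible dissections of \cite{BSW}, in which each orbifold point meets a polygon of type $\bullet$ or $\odot$, or three of type $\times$. Contractions preserve admissibility.

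A \emph{disk} is a finite connected union of polygons of types $\circ$ and $\times$ in the universal cover of $\widehat S$, up to deck transformations. Thus disks are immersed, as in \cite{HKK}. A disk is \emph{smooth} if it contains no polygon of type $\times$, and it is an \emph{orbifold disk} if it contains exactly one. A disk has sides and corners of its own, and
\begin{equation}\label{eq:once}
\text{a corner of a disk meets each polygon of the disk at most once.}
\end{equation}
Indeed, these polygons form a tree. A corner returning to one of them would go around a whole branch, and a leaf of that branch would be a monogon.

Let $\Delta$ be admissible and consider an orbifold disk containing the stop of $x$. By \eqref{eq:once}, its corner through the stop contains no free corner of positive weight. So that corner is shorter than $C_x$. Its complement is a path $q$, and we write $r_x=q''qq'$. By \eqref{eq:once} again,
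\begin{equation}\label{eq:weights}
\text{$q$ has weight $\ge2$, and each free corner of the disk has weight $\le1$.}
\end{equation}

\begin{definition}[\cite{BSW}]
The objects of $\A_\Delta$ are the arcs, and its morphisms are spanned by the identities and the paths. Its products are
\[
\mu=\bar\mu+\mu^\circ+\sum_x\lambda_{P_x}\mu^\times_x .
\]
Here $\bar\mu(a_2,a_1)=(-1)^{|a_1|}a_2a_1$ is concatenation. A smooth disk with corners $a_1,\dots,a_n$, starting at any of them, contributes
\begin{equation}\label{eq:smooth}
\mu^\circ(a_n,\dots,a_2,a_1b)=(-1)^{|b|}b,\qquad \mu^\circ(ba_n,a_{n-1},\dots,a_1)=b
\end{equation}
whenever the concatenation is defined. (For $b=\id$ these are the same formula.) An orbifold disk at $x$ with free corners $a_1,\dots,a_n$ contributes
\[
\mu^\times_x(a_n,\dots,a_1)=(-1)^{|q''|}q .
\]
In this section the constants of the polygons of type $\circ$ are $1$.
\end{definition}

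\subsection{The A$_\infty$ relations}

\begin{lemma}\label{lem:HKK}
On a graded smooth surface, $\bar\mu+\mu^\circ$ satisfies the A$_\infty$ relations.
\end{lemma}

\begin{proof}
For pairwise non-isotopic arcs this is \cite[Proposition 3.1]{HKK}. We reduce to that case.

The relations are insensitive to the gradings of the arcs. If these are changed by $\sigma\colon\Delta\to\Z$, the new products are obtained from the old ones by multiplying by $(-1)^{\sigma(\mathrm{source})}$ and changing the basis by signs: a path is multiplied by $(-1)^{\sigma(\gamma)}$ each time it crosses an arc $\gamma$, and $\id_\gamma$ is multiplied by $(-1)^{\sigma(\gamma)}$.

So let $\gamma,\gamma'$ bound a bigon of type $\circ$ whose corners have degree $0$. Collapsing the bigon identifies the basis of each morphism space with the corresponding basis for $\Delta\smallsetminus\{\gamma'\}$, and the two corners go to the identity. They act as identities by concatenation and by \eqref{eq:smooth} for the bigon, and they are corners of no other disk. A disk for $\Delta\smallsetminus\{\gamma'\}$ has exactly one lift once $\gamma$ or $\gamma'$ is chosen for each of its sides on $\gamma$. Hence the products are pulled back from $\Delta\smallsetminus\{\gamma'\}$, and we conclude by induction.
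\end{proof}

\begin{proposition}\label{prop:relations}
If $\Delta$ is admissible, then $\A_\Delta$ is a strictly unital A$_\infty$ category.
\end{proposition}

\begin{proof}
Erase the orbifold stops from $\widehat S$, and let $(\mathbf B,m)$ be the A$_\infty$ category of $\Delta$ on the resulting smooth surface. The paths of $\A_\Delta$ span a subcategory of $\mathbf B$ on which $m=\bar\mu+\mu^\circ$.

Fix $x$ and let $h_0,\dots,h_k$ be the ends of arcs along $r_x$. Let $z_i\in\mathbf B$ be the full turn around $C_x$ based at $h_i$. Put
\[
\zeta=\sum_i\epsilon_iz_i,\qquad \epsilon_i=(-1)^{|q_k\cdots q_{i+1}|},
\]
and let $\partial\zeta$ be the Hochschild coboundary
\[
\partial\zeta(a_n,\dots,a_1)=\sum_{l=0}^n m(a_n,\dots,a_{l+1},\zeta,a_l,\dots,a_1).
\]
Since $|\zeta|=1$, inserting $\zeta$ in all positions of $m\bullet m=0$ gives $m\bullet\partial\zeta+\partial\zeta\bullet m=0$. We claim that
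\begin{equation}\label{eq:primitive}
\partial\zeta=2\mu^\times_x\quad\text{on inputs from $\A_\Delta$.}
\end{equation}

If $a$ is a subpath of $r_x$ from $h_i$ to $h_j$, then $\epsilon_i=(-1)^{|a|}\epsilon_j$. So the concatenation terms $(-1)^{|a|}\epsilon_jz_ja-\epsilon_iaz_i$ cancel, also when $a$ is an identity.

Every other term comes from a disk with one corner $c$ contained in some $z_i$ and all other corners free. Such a disk is smooth or an orbifold disk at $x$, and in both cases $c$ is shorter than $C_x$. So the inserted turn properly extends $c$ as in \eqref{eq:smooth}, and the other corners are $a_1,\dots,a_n$. Let $b$ be the complement of $c$ in $C_x$, leading from $h_i$ to $h_j$. The disk contributes twice, through $z_i=cb$ as the first input and through $z_j=bc$ as the last. The total is
\[
\bigl((-1)^{|b|}\epsilon_i+\epsilon_j\bigr)\,b .
\]
For a smooth disk, $c$ is a subpath of $r_x$ of degree $1-|b|$, so this vanishes. For an orbifold disk, $b=q$ is a subpath of $r_x$, so this equals $2\epsilon_jq=2(-1)^{|q''|}q$. This proves \eqref{eq:primitive}.

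Hence $m\bullet\mu^\times_x+\mu^\times_x\bullet m=0$ on $\A_\Delta$. By \eqref{eq:weights}, an output of $\mu^\times_y$ is never an input of $\mu^\times_x$, so $\mu^\times_x\bullet\mu^\times_y=0$ for all $x,y$. Therefore $\mu\bullet\mu=0$. Strict unitality is clear from the definition.
\end{proof}

\subsection{Morita equivalences}

\begin{lemma}\label{lem:dg}
Let $\Delta$ be admissible without inner arcs, and let all its polygons of type $\circ$ or $\times$ be bigons. Then $\A_\Delta$ is a DG category, and sending the runs of length at least $2$ to zero defines a quasi-isomorphism $\Omega_\Delta\to\A_\Delta$.
\end{lemma}

\begin{proof}
Every disk is a row of bigons, so only $\mu_1$ and $\mu_2$ occur. On a run $I$ of length at most $2$ they take the value $w_I$, so the map respects \eqref{eq:omega}. Filter both sides by the number of outer corners. Since every polygon has an outer corner, $w$, $\mu^\circ$ and $\mu^\times_x$ lower the filtration. The associated graded map is that of Lemma~\ref{lem:koszul}.
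\end{proof}

\begin{lemma}\label{lem:subcategory}
Let $\Delta'=\Delta\smallsetminus\{\gamma\}$ be a contraction of an admissible dissection. After changing some constants by signs, $\A_{\Delta'}$ is a full subcategory of $\A_\Delta$, and the inclusion is a Morita equivalence.
\end{lemma}

\begin{proof}
The paths and disks bounded by arcs of $\Delta'$ are the same for both dissections. If deleting $\gamma$ shortens $r_x$ at its end, all signs $(-1)^{|q''|}$ at $x$ change by a common factor, which we absorb into $\lambda_{P_x}$.

Let $U$ be the polygon of type $\circ$ along $\gamma$. By \eqref{eq:once}, the only disk whose free corners form a run of $U$ is $U$ itself. So the corners of $U$ define a strict functor $\cE_U\to\A_\Delta$. In $\cE_U\simeq\Omega_U$, the side $\gamma$ is isomorphic to a twisted complex of the other sides, as we saw in Lemma~\ref{lem:contract}.
\end{proof}

\begin{lemma}\label{lem:push}
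Every admissible dissection is joined to one as in Lemma~\ref{lem:dg} by contractions and expansions of admissible dissections.
\end{lemma}

\begin{proof}
Contract until no polygon has type $\circ$, and fix a polygon $P_0$ of type $\bullet$.

Let $\beta$ be a side of a polygon with at least three sides, and let $c$ be a free corner of this polygon next to $\beta$. At least one of the two corners next to $\beta$ is free. To \emph{flip} $\beta$ at $c$, add the arc which cuts off a triangle of type $\circ$ containing $c$, and then delete $\beta$. The triangle passes to the polygon beyond $\beta$. Only $c$ loses weight. So admissibility is preserved if $c$ is outer, or if $P_0$ has a corner other than $c$ on the same circle.

If the triangle passes to a bigon other than $P_0$, flip the other side of that bigon, which makes it a bigon again. Continue until the triangle reaches $P_0$ or a polygon which is not a bigon. We call this \emph{pushing} along $\beta$. All corners cut off in the process lie on the boundary circles at which $\beta$ ends.

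\emph{Step 1.} Suppose that some polygon other than $P_0$ has at least three sides, and choose one nearest to $P_0$. It is joined to $P_0$ by a row of bigons, possibly empty. Push along this row. This preserves admissibility, because $P_0$ has a corner at each end of the last arc of the row. The polygon $P_0$ gains a side and the number of arcs is unchanged. So after finitely many pushes all other polygons have at most two sides.

\emph{Step 2.} Suppose that there is still an inner arc. Following bigons from it to $P_0$, we see that $P_0$ has an inner side. Let $\beta$ be the first one after the stop of $P_0$. The preceding side $\alpha$ has exactly one outer end, and it meets $\beta$ at a corner $c$ on some circle $C_y$.

The row of bigons beyond $\alpha$ cannot end in a monogon, because the side of a monogon has both ends on the same circle. So the row returns to $P_0$ through another side with exactly one outer end. This gives a corner of $P_0$ on $C_y$ different from $c$. There is also a corner of $P_0$ at the other end of $\beta$. Hence we may push along $\beta$, starting at $c$.

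Every arc deleted is inner, and every arc added has an end next to the outer end of $\alpha$. The push stops at $P_0$ or at a monogon, so the other polygons still have at most two sides. Repeating this removes all inner arcs.
\end{proof}

\begin{theorem}\label{thm:explicit}
For every admissible dissection $\Delta$ we have $\tw(\A_\Delta)^\natural\simeq\mathbf W(\bS)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:push}, \ref{lem:subcategory} and~\ref{lem:dg}, $\A_\Delta$ is Morita equivalent to $\Omega_{\Delta_0}$ for some $\Delta_0$ without inner arcs and some constants. Apply Theorem~\ref{thm:invariance}.
\end{proof}

\section{Partially wrapped Fukaya categories as orbit categories}\label{sec:cover}

A \emph{double cover} of $\bS$ is a graded smooth surface with stops $\widetilde{\bS}$, together with an orientation-preserving action of $\Z_2=\{1,g\}$ whose quotient is $\bS$. If $\Z_2$ acts strictly on a DG category $\cC$, the \emph{orbit category} $\cC/\Z_2$ has the same objects and the morphisms $\cC(X,Y)\oplus\cC(X,gY)$.

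Choose disjoint arcs $\ell_x$ with outer ends, each cutting off a monogon which contains the orbifold point $x$ and no boundary stop. Cut the rest of $S$ into polygons of types $\bullet$ and $\odot$. The preimage $\widetilde\Delta$ of these graded arcs is an invariant dissection of $\widetilde{\bS}$, and $\Z_2$ acts freely on its arcs. Its only polygons of type $\circ$ are the bigons over the monogons. The two corners of such a bigon are exchanged by $g$, so they have degree $0$.

\begin{theorem}\label{thm:cover}
We have $\mathbf W(\bS)\simeq\tw(\A_{\widetilde\Delta}/\Z_2)^\natural\simeq(\tw(\A_{\widetilde\Delta})/\Z_2)^\natural$. Consequently $\mathcal W(\bS)\simeq(\mathcal W(\widetilde{\bS})/\Z_2)^\natural$.
\end{theorem}

\begin{proof}
The quasi-isomorphism $\Omega_{\widetilde\Delta}\to\A_{\widetilde\Delta}$ of Lemma~\ref{lem:dg} is equivariant, so it induces a quasi-isomorphism of orbit categories. By unique lifting of words, $\Omega_{\widetilde\Delta}/\Z_2$ is equivalent to the semi-free category $\overline\Omega$ on the orbits of objects and generators. The bigon over $x$ contributes to $\overline\Omega$ a semi-free algebra $R_x$ at the object $\ell_x$. It has one generator $b_n$ for each length $n\ge1$, and $db_2=b_1^2-1$. Filtering by length and using Lemma~\ref{lem:koszul}, we find
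\[
\mathrm H^\bullet(R_x)=\Bbbk[b_1]/(b_1^2-1)\cong\Bbbk\times\Bbbk .
\]

Downstairs, add a slit $\gamma_x^+,\gamma_x^-$ in each monogon to obtain a regular dissection $\Delta$. The monogon is divided into a triangle of type $\circ$ and the bigon $P_x$. Let $R_x'$ be the category on $\ell_x,\gamma_x^+,\gamma_x^-$ generated by their runs. As in Lemma~\ref{lem:contract}, the category of the triangle is Morita equivalent to the free category on the arrow $r_x\colon\gamma_x^+\to\gamma_x^-$, with $\ell_x$ going to a shift of its cone. The bigon adjoins an arrow $p$ with $dp=\pm r_x$.

Thus $\gamma_x^+$ and $\gamma_x^-$ become orthogonal objects with endomorphisms $\Bbbk$, and $\ell_x$ becomes the direct sum of a shift of each. In particular $\ell_x$ split-generates $R_x'$, and its endomorphism algebra has cohomology $\Bbbk\times\Bbbk$ in degree $0$. A DG algebra with cohomology in degree $0$ is quasi-isomorphic to its cohomology, and $R_x$ is semi-free. So there is a Morita equivalence $R_x\to R_x'$ fixing $\ell_x$.

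The categories $\overline\Omega$ and $\Omega_\Delta$ are obtained from $\coprod_xR_x$ and $\coprod_xR_x'$ by adjoining the same objects and arrows. They are therefore Morita equivalent by Lemma~\ref{lem:adjoin}. This proves the first equivalence.

The second is a general fact \cite{AP,BSW}, whose proof we include. For any $\cC$ the natural functor $\tw(\cC)/\Z_2\to\tw(\cC/\Z_2)$ is fully faithful. Given $(Y,\delta)$ in the target, write $\delta=\delta_1+\delta_g$ according to the two summands of the morphism spaces. Since $2$ is invertible,
\[
(Y,\delta_1+\delta_g)\oplus(Y,\delta_1-\delta_g)\cong\left(Y\oplus Y,\begin{pmatrix}\delta_1&\delta_g\\ \delta_g&\delta_1\end{pmatrix}\right).
\]
After identifying the second $Y$ on the right with $gY$, all entries lie in $\cC$. So every object of the target is a summand of an object in the image. The last assertion of the theorem follows by applying $\mathrm H^0$.
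\end{proof}

\begin{remark}
Deleting the arcs $\ell_x$ from $\Delta$ gives an admissible dissection, so by Theorem~\ref{thm:explicit} its explicit category is equivalent to the categories above, as stated in \cite[Theorem 1.4]{BSW}. The dissection of the cover used there has one invariant arc through each fixed point in place of our two parallel arcs. Both choices are invariant contractions of the dissection containing all three arcs, so they give equivalent orbit categories.
\end{remark}

\end{document}
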